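# A short proof of invariance for Mackaay's 4-manifold state sum

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper contains a new proof of the main theorem of Mackaay [11, Theorem 5.7]: the state sum built from a non-degenerate finitely semi-simple semi-strict spherical 2-category of non-zero dimension is an invariant of closed oriented PL 4-manifolds.

Mackaay first shows, by a diagrammatic argument, that the weight of a 4-simplex behaves well under permutations of its vertices. He then checks the three Pachner moves. Douglas and Reutter [5] proved a more general theorem, for spherical fusion 2-categories, which also rests on reordering vertices and on Pachner moves. So far as retriangulation is concerned, the recent constructions of Cellot [2] and of Chen, Jia, Luo and Cui [3] use these moves as well. Walker [15] takes a different route, through skein theory and handle decompositions, starting from a calculus of string diagrams on manifolds.

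For Mackaay's theorem none of this is needed. I compute each term of the state sum and find that it is a product of two pairings between cohomology and homology classes. One of the homology classes is the fundamental class. The other is represented by an explicit cycle, and a parity count shows that it is unchanged by subdivision.

Several ingredients are due to others.

- Douglas and Reutter remark in the introduction of [5] that Mackaay's framework appears to contain only twisted Dijkgraaf–Witten theory [4].
- Johnson-Freyd and Yu [9] proved that the simple objects of a complex fusion 2-category with $\mathrm{End}(I)\simeq\mathrm{Vect}$ form a group. Lemma 2.2 is their argument, carried out from Mackaay's axioms.
- Lemma 3.2 is the familiar passage from Stasheff's associahedron [14] to a 4-cocycle; compare [10] and [11, Sections 5 and 6].
- The cycle in question is that of Goldstein and Turner [7]. Its invariance belongs to the classical theory of Stiefel–Whitney homology classes [1, 8].

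What I add is the evaluation of the state sum, with all its quantum dimensions, and the proof of invariance that results. Everything needed from the list above is proved here, and from [11] I take only definitions. Section 6, which is not part of the proof, uses [7] to confirm the remark of Douglas and Reutter.

## 1. The idea of the proof

Manifolds are closed, oriented, PL and of dimension 4, and homeomorphisms preserve orientation. The field $\mathbf F$ has characteristic 0 and is otherwise arbitrary.

A triangulation $T$ of $M$ comes with a total order on its $v$ vertices, and simplices are written with increasing vertices. For a 4-simplex $\sigma$, put $\epsilon(\sigma)=1$ if this order gives the orientation of $M$, and $\epsilon(\sigma)=-1$ otherwise. Thus $\sum\epsilon(\sigma)\sigma$ represents $[M]$. Cochains are written multiplicatively, and $u(c)$ is the value of a cochain $u$ on a chain $c$.

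Think of the vertices of a simplex as the corners of a polygon.

**Definition 1.1.** For a simplex $\rho=(v_0\dots v_k)$ with $k\ge1$, its *perimeter* and its *fan* are the chains
$$p(\rho)=(v_0v_k)+\sum_{m=0}^{k-1}(v_mv_{m+1}),\qquad c(\rho)=\sum_{m=1}^{k-1}(v_0v_mv_{m+1}).$$
The fan of a vertex is zero. Put $z_T=\sum_{\rho\in T}c(\rho)$, with coefficients modulo 2.

Note that the perimeter of an edge is twice that edge, and that $\partial c(\rho)\equiv p(\rho)$ modulo 2.

From the 2-category $C$ we will extract a finite group $G$ and classes $\omega\in H^4(G,\mathbf F^\times)$ and $s\in H^2(G,\{\pm1\})$. We will then show that $z_T$ is a cycle and that
$$I_C(M,T)=\sum_{P}\frac{1}{|\mathrm{Aut}\,P|}\,\langle\omega(P),[M]\rangle\,\langle s(P),[z_T]\rangle. \tag{1}$$
Here $P$ runs over the isomorphism classes of principal $G$-bundles on $M$, and $\omega(P)$ and $s(P)$ are the pull-backs along the classifying map of $P$. The triangulation enters the right-hand side only through the homology class $[z_T]$, which is dealt with in Section 5.

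## 2. Simple objects in spherical 2-categories

As in [11], composites are written in diagrammatic order. Vertical composition is $\alpha\cdot\beta$ and horizontal composition is $\alpha\circ\beta$. The following four conditions are part of Mackaay's hypotheses on $C$, and they are all that I use.

**A. Tensor product** [11, Definition 2.1]. $C$ is a semi-strict monoidal 2-category in the sense of [10]. For $f\colon A\to A'$ and $g\colon B\to B'$ it has an invertible tensorator
$$\otimes_{f,g}\colon(f\otimes B)(A'\otimes g)\Rightarrow(A\otimes g)(f\otimes B').$$
This is natural in $f$ and $g$ and compatible with tensoring by objects. The tensorator of a composite is the pasting of the tensorators of its factors.

**B. Duals** [11, Definition 2.3]. There are involutions $*$ on objects, 1-morphisms and 2-morphisms. On 1-morphisms $*$ reverses composition and commutes with tensoring by objects. On 2-morphisms it reverses vertical composition and preserves horizontal composition.

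Each $f\colon A\to B$ has a unit $i_f\colon1_A\Rightarrow ff^*$ and a counit $e_f\colon f^*f\Rightarrow1_B$. They satisfy the zigzag identities, commute with tensoring by objects, and obey
$$i_f^*=e_{f^*},\qquad i_{fg}=i_f\cdot(f\circ i_g\circ f^*),\qquad e_{fg}=(g^*\circ e_f\circ g)\cdot e_g .$$
For $\alpha\colon f\Rightarrow g$, the mate $\alpha^\dagger=(g^*\circ i_f)\cdot(g^*\circ\alpha\circ f^*)\cdot(e_g\circ f^*)$ satisfies $\alpha^{\dagger*}=\alpha^{*\dagger}$.

Each object $A$ has 1-morphisms $i_A\colon I\to A\otimes A^*$ and $e_A=i_{A^*}^*$, with
$$(i_A\otimes A)(A\otimes e_A)\cong1_A,\qquad i_{A\otimes B}=i_A(A\otimes i_B\otimes A^*).$$

**C. Consistency** [11, Definition 2.7]. For $f\colon A\to B$ put $\cap_f=i_{i_A(f\otimes A^*)}$ and $\cup_f=\cap_f^*$. There is a 2-morphism $\theta$ with $\cap_f\cdot\theta=\cap_{f^*}$ and $\theta\cdot\cup_{f^*}=\cup_f$.

**D. Semi-simplicity** [11, Definitions 2.16 and 2.20, and the standing assumption between them]. Each $\mathrm{Hom}(A,B)$ is equivalent to $\mathrm{Vect}^n$ for some finite $n$, called its rank. Composition and tensor product are bilinear, and $\mathrm{End}(I)\simeq\mathrm{Vect}$. There is a finite set $\mathcal E$ of non-zero, pairwise inequivalent objects such that composition gives equivalences
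$$\bigoplus_{X\in\mathcal E}\mathrm{Hom}(A,X)\otimes\mathrm{Hom}(X,B)\simeq\mathrm{Hom}(A,B).$$

An object $A$ is *simple* if $\mathrm{End}(A)$ has rank 1. The *dimension* $K$ of $C$ is the number of equivalence classes of simple objects.

For $f,g\colon A\to B$ and 2-morphisms $\alpha\colon f\Rightarrow g$ and $\beta\colon g\Rightarrow f$, Mackaay's pairing is
$$\langle\alpha,\beta\rangle=\cap_f\cdot\big(i_A\circ(((\alpha\cdot\beta)\circ f^*)\otimes A^*)\circ i_A^*\big)\cdot\cup_f\in\mathbf F .$$
The quantum dimensions are $\dim_qf=\langle1_f,1_f\rangle=\cap_f\cdot\cup_f$ and $\dim_qA=\dim_q1_A$. By linearity,
$$\alpha\cdot\beta=x\,1_f\quad\text{implies}\quad\langle\alpha,\beta\rangle=x\dim_qf. \tag{2}$$

**Lemma 2.1.** *An object $A$ is simple if and only if $1_A$ is a simple 1-morphism, and if and only if $A$ is equivalent to a member of $\mathcal E$. For simple $A$ and $B$, the category $\mathrm{Hom}(A,B)$ is zero unless $A\simeq B$. If $A\simeq B$, it has rank 1 and its simple objects are exactly the equivalences.*

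**Proof.** Let $n(A,B)$ be the rank of $\mathrm{Hom}(A,B)$. Condition D gives $n(A,B)=\sum_Xn(A,X)n(X,B)$. For $X\in\mathcal E$ we get $n(X,X)\ge n(X,X)^2>0$, so $n(X,X)=1$. For distinct $X,Y\in\mathcal E$ we then get $n(X,Y)\ge2n(X,Y)$, so $n(X,Y)=0$.

Suppose $A$ is simple, and let $u$ be the simple object of $\mathrm{End}(A)$. Write $1_A\cong u^{\oplus m}$. Then $u\cong(uu)^{\oplus m}$, so $m=1$ and $1_A$ is simple.

Suppose $1_A$ is simple. By D we have $1_A\cong uw$ for some $u\colon A\to X$ and $w\colon X\to A$ with $X\in\mathcal E$. Write $wu\cong1_X^{\oplus m}$. Then $1_A\cong u(wu)w\cong1_A^{\oplus m}$, so $m=1$ and $A\simeq X$.

Finally, composition with any equivalence $u\colon A\to B$ identifies $\mathrm{End}(A)$ with $\mathrm{Hom}(A,B)$ and takes $1_A$ to $u$. ∎

**Lemma 2.2** (after [9])**.** *If $A$ and $B$ are simple, then so are $A^*$ and $A\otimes B$, and $i_A$ is an equivalence. Hence the equivalence classes of simple objects form a group $G$ of order $K$, with product $[A][B]=[B\otimes A]$.*

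**Proof.** For the moment let $A$ be any object. Taking adjoints in the isomorphism of condition B for $A^*$ gives $(A^*\otimes i_A)(e_A\otimes A^*)\cong1_{A^*}$. These two isomorphisms and the tensorator show that
$$f\mapsto i_A(f\otimes A^*)\qquad\text{and}\qquad g\mapsto i_A(A\otimes g)$$
are equivalences from $\mathrm{End}(A)$ and from $\mathrm{End}(A^*)$ to $\mathrm{Hom}(I,A\otimes A^*)$. Their inverses are $h\mapsto(h\otimes A)(A\otimes e_A)$ and $h\mapsto(A^*\otimes h)(e_A\otimes A^*)$. Using also the adjunction between $i_A$ and $i_A^*$, we find
$$2\mathrm{End}(1_A)\cong2\mathrm{End}(1_{A^*})\cong2\mathrm{End}(i_A)\cong2\mathrm{Hom}(1_I,i_Ai_A^*).$$
Since $\mathrm{End}(I)\simeq\mathrm{Vect}$, the following are therefore equivalent: $A$ is simple; $A^*$ is simple; $i_A$ is simple; $i_Ai_A^*\cong1_I$.

If $A$ and $B$ are simple, then
$$i_{A\otimes B}\,i_{A\otimes B}^*=i_A\,(A\otimes i_Bi_B^*\otimes A^*)\,i_A^*\cong i_Ai_A^*\cong1_I,$$
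so $A\otimes B$ is simple. In particular $i_A$ is a simple 1-morphism between simple objects, hence an equivalence. So every element of the monoid $G$ has a left inverse. ∎

Let $f\colon A\to B$ be an equivalence between simple objects. Then $f^*$ is an inverse equivalence, and the units and counits are invertible. Define $\lambda(f)\in\mathbf F^\times$ by
$$i_f\cdot e_{f^*}=\lambda(f)\,1_{1_A},$$
and put $d(A)=\lambda(i_A)$.

**Lemma 2.3.** *For simple objects and equivalences between them, the following hold.*

1. $\lambda(fg)=\lambda(f)\lambda(g)$ *and* $\lambda(X\otimes f)=\lambda(f\otimes X)=\lambda(f)$.
2. $\lambda(f)=\lambda(g)$ *if* $f\cong g$.
3. $\dim_qA=d(A)$, *and* $\dim_qf=d(A)\lambda(f)$ *for* $f\colon A\to B$.
4. $d(A\otimes B)=d(A)d(B)$, *and* $\lambda(f)^2=d(B)/d(A)$ *for* $f\colon A\to B$.

**Proof.** Part 1 follows from the formulas for units and counits in B, by linearity. It implies $\lambda(1_A)=1$.

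For part 2, let $\alpha\colon f\Rightarrow g$ be invertible. By B,
$$\alpha^\dagger=\alpha^{*\dagger*}=(i_{f^*}\circ g^*)\cdot(f^*\circ\alpha\circ g^*)\cdot(f^*\circ e_{g^*}).$$
Apply the zigzag identities to the defining expression for $\alpha^\dagger$ and to this one. They give
$$i_g\cdot(g\circ\alpha^\dagger)=i_f\cdot(\alpha\circ f^*),\qquad(f\circ\alpha^\dagger)\cdot e_{f^*}=(\alpha\circ g^*)\cdot e_{g^*}.$$
With $\gamma=\alpha\circ(\alpha^\dagger)^{-1}$, these read $i_g=i_f\cdot\gamma$ and $e_{f^*}=\gamma\cdot e_{g^*}$. Hence $i_g\cdot e_{g^*}=i_f\cdot e_{f^*}$.

Part 3 holds because $\cap_f\cdot\cup_f=\lambda(i_A(f\otimes A^*))=d(A)\lambda(f)$.

The first formula in part 4 follows from part 1 and the formula for $i_{A\otimes B}$. For the second, condition C gives
$$\dim_qf=\cap_f\cdot\theta\cdot\cup_{f^*}=\dim_qf^*,$$
that is, $d(A)\lambda(f)=d(B)\lambda(f^*)$. Also $\lambda(f)\lambda(f^*)=1$, since $ff^*\cong1_A$. ∎

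## 3. The definitions of $I_C(M,T)$, $\omega$ and $s$

I first recall the state sum from [11, Section 3]. Fix representatives for the isomorphism classes of simple 1-morphisms. A *labelling* $\ell$ of $T$ gives each edge an object $X_{ij}\in\mathcal E$, and each triangle one of the representatives $f_{ijk}\colon X_{ik}\to X_{jk}\otimes X_{ij}$. A tetrahedron then has the vector space
$$2H(ijkl)=2\mathrm{Hom}\big(f_{ikl}(X_{kl}\otimes f_{ijk}),\ f_{ijl}(f_{jkl}\otimes X_{ij})\big).$$
The pairing identifies its dual with the space of 2-morphisms in the opposite direction.

For a 4-simplex $(01234)$, put
$$L=f_{034}(X_{34}\otimes f_{023})(X_{34}\otimes X_{23}\otimes f_{012}),$$
$$R=f_{014}(f_{124}\otimes X_{01})(f_{234}\otimes X_{12}\otimes X_{01}).$$
Elements $a_\tau\in2H(\tau)$, one for each face $\tau$, give two 2-morphisms $L\Rightarrow R$. The *short path* is
$$\big(a_{0234}\circ(X_{34}\otimes X_{23}\otimes f_{012})\big)\cdot\big(f_{024}\circ\otimes_{f_{234},f_{012}}\big)\cdot\big(a_{0124}\circ(f_{234}\otimes X_{12}\otimes X_{01})\big),$$
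and the *long path* is
$$\big(f_{034}\circ(X_{34}\otimes a_{0123})\big)\cdot\big(a_{0134}\circ(X_{34}\otimes f_{123}\otimes X_{01})\big)\cdot\big(f_{014}\circ(a_{1234}\otimes X_{01})\big).$$
Either path can be run backwards, using elements of the dual spaces and the inverse tensorator.

A positive 4-simplex is given the multilinear form which pairs the short path with the backward long path. A negative one is given the form which pairs the backward short path with the long path. Each tetrahedron of $T$ then occurs once forwards and once backwards. Contracting all these forms gives a number $Z_C(M,T,\ell)$.

**Definition 3.1** [11]**.** The state sum is
$$I_C(M,T)=K^{-v}\sum_\ell Z_C(M,T,\ell)\prod_{(ij)}(\dim_qX_{ij})^{-1}\prod_{(ijk)}\dim_qf_{ijk}.$$

By Lemmas 2.1 and 2.2, a labelling is the same thing as a family $g_{ij}=[X_{ij}]\in G$ with $g_{ij}g_{jk}=g_{ik}$ on every triangle. Moreover every $f_{ijk}$ is an equivalence, and every $2H(ijkl)$ is a line spanned by an isomorphism.

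More generally, a *decoration* of an ordered simplex consists of:

- any simple objects $X_{ij}$;
- any square roots $r_{ij}$ of $d(X_{ij})$ in an algebraic closure of $\mathbf F$;
- any equivalences $f_{ijk}\colon X_{ik}\to X_{jk}\otimes X_{ij}$;
- any isomorphisms $a_{ijkl}\in2H(ijkl)$.

Given a decoration, define $\omega(ijklm)\in\mathbf F^\times$ and $s(ijk)$ by
$$\text{short path}=\omega(ijklm)\times\text{long path},\qquad\lambda(f_{ijk})=s(ijk)\,\frac{r_{ij}r_{jk}}{r_{ik}}. \tag{3}$$
Part 4 of Lemma 2.3 shows that $s(ijk)=\pm1$.

**Lemma 3.2.** *The cochains $s$ and $\omega$ are cocycles.*

**Proof.** Because $a_{ijkl}$ is invertible, Lemma 2.3 gives $\lambda(f_{ikl})\lambda(f_{ijk})=\lambda(f_{ijl})\lambda(f_{jkl})$. So $s$ is a cocycle.

For $\omega$, take a decorated 5-simplex and regard $0,\dots,5$ as the corners of a hexagon. A triangulation of the hexagon is a binary tree whose four nodes are its triangles. The root is the triangle on the side $05$. List the triangles so that each comes after its parent, and compose the corresponding $f_{ijk}$, tensored with the appropriate objects. This gives a 1-morphism $X_{05}\to X_{45}\otimes\dots\otimes X_{01}$.

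Two lists that differ by exchanging consecutive triangles give 1-morphisms related by a tensorator. A tree with four nodes has at most three lists, and the exchanges join them in a path with no cycle. So the tensorators identify all these 1-morphisms without ambiguity.

Suppose the triangulation contains $(ikl)$ and $(ijk)$. List these two consecutively and apply $a_{ijkl}$. We obtain an isomorphism $[ijkl]$ to the triangulation in which the diagonal $ik$ is replaced by $jl$. It does not depend on the list, because two such lists differ in one of only two ways:

- The other two triangles are exchanged. This commutes with $a_{ijkl}$ by the interchange law.
- One other triangle is moved past the pair. This commutes with $a_{ijkl}$ by the pasting rule and the naturality of the tensorator.

These isomorphisms satisfy two kinds of relation. First, if two quadrilaterals make up the hexagon, the corresponding isomorphisms commute. To see this, list the quadrilateral containing the root first and use the interchange law. Second,
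$$[iklm][ijkm]=\omega(ijklm)\,[ijkl][ijlm][jklm].$$
Indeed, the triangle outside the pentagon $ijklm$ is the root or a leaf, so it can be listed first or last throughout. The relation is then (3), tensored with a fixed object and composed with a fixed 1-morphism.

Now start from the triangulation with diagonals $02,03,04$, and expand $\Pi=[0345][0235][0125]$ in two ways. Beginning with the last two factors,
$$\begin{aligned}\Pi&=\omega(01235)\,[0123][0345][0135][1235]\\&=\omega(01235)\,\omega(01345)\,[0123][0134][0145][1345][1235]\\&=\omega(01235)\,\omega(01345)\,\omega(12345)\,[0123][0134][0145][1234][1245][2345].\end{aligned}$$
Beginning with the first two,
$$\begin{aligned}\Pi&=\omega(02345)\,[0234][0245][0125][2345]\\&=\omega(02345)\,\omega(01245)\,[0234][0124][0145][1245][2345]\\&=\omega(02345)\,\omega(01245)\,\omega(01234)\,[0123][0134][1234][0145][1245][2345].\end{aligned}$$
In the first lines we commuted $[0345]$ with $[0123]$, and $[2345]$ with $[0125]$. Since $[1234]$ commutes with $[0145]$, the two final isomorphisms agree. So their coefficients agree, which is the cocycle identity. ∎

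The set $\mathcal E$ and the fixed representatives supply an object $X_g$ for each $g\in G$, and an equivalence $f_{g,h}\colon X_{gh}\to X_h\otimes X_g$ for each pair. Choose also square roots $r_g$ and isomorphisms $a_{g,h,k}$. This decorates every simplex of the nerve of $G$, compatibly with faces. So $\omega$ and $s$ become cocycles on $G$, not necessarily normalized.

**Lemma 3.3.** *The classes of $\omega$ and $s$ do not depend on any of these choices, including that of $\mathcal E$.*

**Proof.** Two systems of choices decorate the two ends of the nerve of the category $G\times\{0<1\}$. Extend the decoration to the remaining edges, triangles and tetrahedra in turn, giving each edge an object in the class of its group element. This is possible by Lemmas 2.1 and 2.2. By Lemma 3.2 we obtain cocycles on $BG\times[0,1]$ which restrict to the given ones at the two ends. ∎

## 4. The evaluation of $I_C(M,T)$

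The quantum dimensions in the state sum will cancel, up to a sign, because of the following identity.

**Lemma 4.1.** *We have $\sum_{\dim\rho\ge1}(-1)^{\dim\rho}p(\rho)=0$ as an integral chain of $T$. In particular $z_T$ is a cycle modulo 2.*

**Proof.** Fix an edge $(ij)$. Its link is a 2-sphere. Call a vertex of the link *inner* if it lies between $i$ and $j$ in the order, and *outer* otherwise. Let $\Lambda_{\rm in}$ and $\Lambda_{\rm out}$ be the full subcomplexes of the link on these two sets of vertices.

A simplex $\rho$ containing $(ij)$ is the join of $(ij)$ with a possibly empty simplex $\rho_0$ of the link, and $\dim\rho=\dim\rho_0+2$. The edge $(ij)$ is the side $(v_0v_k)$ of $p(\rho)$ exactly when all vertices of $\rho_0$ are inner. It is one of the sides $(v_mv_{m+1})$ exactly when all are outer. So its coefficient in the sum is
$$(\chi(\Lambda_{\rm in})-1)+(\chi(\Lambda_{\rm out})-1).$$

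The remaining simplices of the link are edges and triangles with vertices of both kinds. Each such triangle has two such edges, and each such edge lies in two such triangles. They are therefore equal in number, and $\chi(\Lambda_{\rm in})+\chi(\Lambda_{\rm out})=\chi(S^2)=2$. ∎

**Lemma 4.2.** *Formula (1) holds.*

**Proof.** Fix a labelling $\ell$, and decorate $T$ using the choices made before Lemma 3.3. For $\rho=(v_0\dots v_k)$ with $k\ge1$, compose the labels of the triangles in the fan of $\rho$. This gives a 1-morphism
$$X_{v_0v_k}\to X_{v_{k-1}v_k}\otimes\dots\otimes X_{v_0v_1},$$
which is the identity for $k=1$ and is $L$ for $k=4$. Let $D(\rho)$ be its quantum dimension. By Lemma 2.3 and (3),
$$D(\rho)=r_{v_0v_k}^2\prod_{m=1}^{k-1}s(v_0v_mv_{m+1})\frac{r_{v_0v_m}\,r_{v_mv_{m+1}}}{r_{v_0v_{m+1}}}=s(c(\rho))\;r(p(\rho)), \tag{4}$$
since the product telescopes.

By (2), the vector dual to $a_\tau\in2H(\tau)$ is $D(\tau)^{-1}a_\tau^{-1}$. Evaluate the form of a 4-simplex $\sigma$ on the $a_\tau$ and $a_\tau^{-1}$. By (2) and (3) the result is $\omega(\sigma)^{\epsilon(\sigma)}D(\sigma)$; here we use $\dim_qL=\dim_qR$, which follows from Lemma 2.3. Each tetrahedron occurs backwards exactly once, so
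$$Z_C(M,T,\ell)=\prod_\sigma\omega(\sigma)^{\epsilon(\sigma)}D(\sigma)\prod_\tau D(\tau)^{-1}.$$
The other factors in Definition 3.1 are $D(\rho)^{-1}$ for edges and $D(\rho)$ for triangles. By (4) and Lemma 4.1, the term of $\ell$ in the sum is therefore
$$\prod_\sigma\omega(\sigma)^{\epsilon(\sigma)}\prod_{\dim\rho\ge1}D(\rho)^{(-1)^{\dim\rho}}=\prod_\sigma\omega(\sigma)^{\epsilon(\sigma)}\cdot s(z_T).$$

The family $(g_{ij})$ is a simplicial map from $T$ to the nerve of $G$. It classifies the principal bundle $P$ with transition functions $g_{ij}$. As $z_T$ is a cycle, the term just computed equals $\langle\omega(P),[M]\rangle\langle s(P),[z_T]\rangle$.

It remains to count, as in [4, 6]. A labelling is the same as an isomorphism class of bundles with a chosen point over each vertex. A given bundle $P$ admits $|G|^v$ such choices, and $\mathrm{Aut}\,P$ acts freely on them. So $P$ arises from $|G|^v/|\mathrm{Aut}\,P|$ labellings. Since $K=|G|$, this gives (1). ∎

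## 5. Invariance under subdivision

Let $S$ be any subdivision of $T$, and let $S'$ be the barycentric subdivision of $S$. Order the vertices of $S'$ so that barycentres of simplices of lower dimension come first. This fixes the order within each simplex of $S'$, so $z_{S'}$ depends only on the unordered complex $S$.

**Lemma 5.1.** *The cycles $z_T$ and $z_{S'}$ represent the same class in $H_2(M;\mathbf Z/2)$.*

**Proof.** The *carrier* of a point $x\in M$ is the smallest simplex of $T$ containing it. Let $t(x)$ be the last vertex of the carrier.

If $x$ is interior to a simplex $(b_0\dots b_k)$ of $S'$, then the carriers of $b_0,\dots,b_k$ form an increasing chain, and the last of them is the carrier of $x$. Hence $b\mapsto t(b)$ defines a weakly order-preserving simplicial map $\phi\colon S'\to T$, and
$$t(x)=\phi(b_k). \tag{5}$$
Both $x$ and $\phi(x)$ lie in the carrier of $x$, so $\phi$ is homotopic to the identity.

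Because $\phi$ is weakly order-preserving, it takes the fan of a simplex $\kappa$ to the fan of the simplex $\phi(\kappa)$, together with some degenerate triangles. Therefore
$$\phi_*z_{S'}=\sum_{\rho\in T}N(\rho)\,c(\rho),$$
where $N(\rho)$ is the number of simplices of $S'$ with image exactly $\rho$. It suffices to show that every $N(\rho)$ is odd.

In any ordered complex, the union of the open simplices whose last vertex lies in a set $V$ deformation retracts onto the full subcomplex on $V$. Indeed, shrink the barycentric coordinates outside $V$ to zero and rescale the others. The last vertex of a point's open simplex never changes during this homotopy.

Apply this twice to $U=\{x:t(x)\in\rho\}$. Working in $T$, we see that $U$ retracts onto $\rho$. Working in $S'$ and using (5), we see that $U$ retracts onto the subcomplex $\phi^{-1}(\rho)$. This subcomplex is thus contractible, so it has an odd number of simplices. In other words, the sum of $N(\rho')$ over the non-empty faces $\rho'$ of $\rho$, including $\rho$ itself, is odd. A simplex has an even number of non-empty proper faces, so induction on dimension shows that $N(\rho)$ is odd. ∎

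We can now prove Mackaay's theorem.

**Theorem 5.2.** *Suppose that $C$ satisfies conditions A–D, as does every non-degenerate finitely semi-simple semi-strict spherical 2-category of non-zero dimension. Then $I_C(M,T)$ does not depend on the triangulation, on the order of its vertices, or on the chosen representatives of simple objects and 1-morphisms. If $M$ and $M_1$ are PL-homeomorphic as oriented manifolds, then $I_C(M)=I_C(M_1)$.*

**Proof.** Independence of the representatives follows from (1) and Lemma 3.3.

Let $h\colon M\to M_1$ be an orientation-preserving PL homeomorphism, possibly the identity. Let $T$ and $T_1$ be any ordered triangulations of $M$ and $M_1$. They have subdivisions $S$ and $S_1$ for which $h$ is a simplicial isomorphism [13, Theorem 2.14]. Then $h$ takes $z_{S'}$ to $z_{S_1'}$, so $h_*[z_T]=[z_{T_1}]$ by Lemma 5.1. It also takes $[M]$ to $[M_1]$ and identifies the principal $G$-bundles on the two manifolds. Hence the right-hand sides of (1) for $(M,T)$ and $(M_1,T_1)$ agree term by term. ∎

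## 6. Comparison with the Dijkgraaf–Witten invariant

The sign in (1) can be identified by means of two classical results.

The first is the theorem of Goldstein and Turner [7], combined with Whitney's theorem [8]. Call a triangle $(u_0u_1u_2)$ of an ordered simplex $\rho$ *regular* if $\rho$ has no vertex before $u_0$ and none between $u_1$ and $u_2$. For a closed 4-manifold, the sum over all $\rho$ of the regular triangles of $\rho$ is a cycle modulo 2 which is Poincaré dual to $w_2(M)$. (Every PL 4-manifold is smoothable, so the tangent bundle is available.) The regular triangles of $\rho$ are exactly those of its fan, so this cycle is $z_T$.

The second is Wu's formula [12, Section 11]. On a closed oriented 4-manifold, $w_2\cup x=x\cup x$ for all $x\in H^2(M;\mathbf Z/2)$.

**Corollary 6.1.** *Write $s=(-1)^y$, where $y$ has values in $\mathbf Z/2$, and put*
$$\pi(g,h,k,l)=\omega(g,h,k,l)\,(-1)^{y(g,h)\,y(k,l)}.$$
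*Then*
$$I_C(M)=\sum_P\frac{\langle\pi(P),[M]\rangle}{|\mathrm{Aut}\,P|}.$$
*Thus $I_C$ is the Dijkgraaf–Witten invariant of $(G,\pi)$, and it depends only on the oriented homotopy type of $M$.*

**Proof.** The two results give $\langle y(P),[z_T]\rangle=\langle y(P)\cup y(P),[M]\rangle$. Substitute this in (1). ∎

## 7. Concluding remarks

The proof does not use the isomorphism between the left and right trace functors, nor the swallowtail identity for the duals of objects. Non-degeneracy of the pairing is needed only on the lines $2H(ijkl)$, where it follows from (2) and Lemma 2.3.

If $\lambda$ is identically 1, we may take $r=1$ and $s=1$, and Lemmas 4.1 and 5.1 become unnecessary. The proof of [11, Lemma 2.25] in effect identifies $\lambda(f)$ with the dimension of a vector space, which would put us in this case. I do not see how to deduce that identification from the axioms, so I have allowed $\lambda$ to be arbitrary.

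Finally, the argument depends on the strong form of semi-simplicity in condition D, through Lemmas 2.1 and 2.2. It proves Mackaay's theorem in full, but not the more general theorems of [5] and [15], in which simple objects need not be invertible.
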